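\documentclass[reqno]{amsart}
\usepackage{amssymb,slashed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\slashed D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Energy quantization under a single energy bound]{Energy quantization for the singular super-Liouville boundary problem under a single energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the super-Liouville equations with Neumann and chirality boundary conditions on a compact surface with conical singularities and corners. We show that a bound on any one of the area, the spinor energy and the coupling energy bounds the other two and implies energy quantization. This holds for all cone angles and for every real boundary curvature. A counterexample shows that quantization can fail when no bound is assumed. We also prove the quantization of local blow-up values without a boundary oscillation condition.
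\end{abstract}

\maketitle

\section{Introduction}

The blow-up analysis of a conformally invariant equation starts from an energy bound. For the Liouville equation with positive curvature on a closed surface, the Gauss--Bonnet formula supplies one. For the super-Liouville equations that formula controls only a difference of energies, and the theory has been developed by assuming separate bounds for the function and for the spinor. In this paper we determine how much of this assumption the boundary value problem needs.

Let $M$ be a compact connected Riemann surface with nonempty boundary and a spin structure. Let $g$ be a conformal metric representing the divisor $\A=\sum_j\alpha_jq_j$, where $\alpha_j>-1$ and the $q_j$ may lie in the interior $M^o$ or on $\partial M$. For $c\in\R$ we consider, away from the $q_j$, the system
\begin{equation}\label{SL}
\left\{\begin{aligned}
-\Delta_gu&=2e^{2u}-e^u|\psi|_g^2-K_g, &\quad \D_g\psi&=-e^u\psi &&\text{in }M^o,\\
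\partial_{\mathbf n}u&=ce^u-h_g, & B\psi&=0&&\text{on }\partial M.
\end{aligned}\right.
\end{equation}
Here $K_g$ and $h_g$ are the Gaussian and geodesic curvatures, and $B$ is one of the two chirality operators $B^\pm$, the same on all of $\partial M$. Solutions are understood to be regular in the sense of Section \ref{preli}. A solution has three energies,
\[
A=\int_Me^{2u}dv_g,\qquad I=\int_Me^u|\psi|_g^2dv_g,\qquad F=\int_M|\psi|_g^4dv_g,
\]
and a curvature measure $\m=(2e^{2u}-e^u|\psi|_g^2)dv_g+ce^ud\sigma_g$. The Gauss--Bonnet formula \cite{Tr} reads
\begin{equation}\label{GB}
\m(M)=2A-I+c\int_{\partial M}e^ud\sigma_g=2\pi(\chi(M)+|\A|),
\end{equation}
where $|\A|=\sum_{q_j\in M^o}\alpha_j+\frac12\sum_{q_j\in\partial M}\alpha_j$.

For the blow-up theory of scalar Liouville equations we refer to \cite{BM,LS,Li,BT,Ta}. The super-Liouville system was introduced in \cite{JWZ}, and its blow-up was analyzed on closed surfaces in \cite{JWZZ1,JZZ2} and on smooth surfaces with boundary in \cite{JWZZ2,JZZ1}. The result closest to ours is due to Jost, Zhou and Zhu \cite[Theorem 1.1]{JZZ3}. They proved that $\m_n(M)$ is quantized along blowing-up sequences of solutions of \eqref{SL}, provided that $\alpha_j>0$, $c>0$, and both $A_n$ and $F_n$ are bounded. Interior singularities of negative order are covered, under both bounds, by \cite[Remark 1.7]{JZZ2}. Both bounds are also assumed in the recent work of Liu and Zhu \cite{LZ} on the Dirichlet problem. Han and Zhou \cite{HZ} obtained an a priori spinor bound on the sphere when the coupling term has the opposite sign, so that there is no cancellation in the Gauss--Bonnet formula.

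Put $\alpha(q_j)=\alpha_j$ and $\alpha(p)=0$ at all other points. Define
\[
m(p)=\begin{cases}4\pi(1+\alpha(p)),&p\in M^o,\\ 2\pi(1+\alpha(p)),&p\in\partial M,\end{cases}
\qquad
\Gamma=\Big\{\sum_{p\in Z}m(p):\ \emptyset\ne Z\subset M\text{ finite}\Big\}.
\]
The blow-up set $\Sigma_1$ of a sequence consists of the limits of points $y_n$ with $u_n(y_n)\to+\infty$. We prove the following.

\begin{thm}\label{main}
Let $\alpha_j>-1$ and $c\in\R$, and let $(u_n,\psi_n)$ be solutions of \eqref{SL} with
\begin{equation}\label{one}
\min\{A_n,I_n,F_n\}\le C.
\end{equation}
Then $A_n$, $I_n$, $F_n$ and $c\int_{\partial M}e^{u_n}d\sigma_g$ are all bounded, and a subsequence satisfies one of the following alternatives.
\begin{itemize}
\item[(i)] It converges uniformly, in the conformal charts of Section \ref{preli}, to a solution.
\item[(ii)] $\Sigma_1$ is finite and nonempty, $u_n\to-\infty$ locally uniformly on $M\setminus\Sigma_1$, and $\m_n\rightharpoonup\sum_{p\in\Sigma_1}m(p)\delta_p$.
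\end{itemize}
In particular, if the sequence blows up, then $\m_n(M)=2\pi(\chi(M)+|\A|)\in\Gamma$.
\end{thm}

Thus the solutions satisfying \eqref{one} form a compact set whenever $2\pi(\chi(M)+|\A|)\notin\Gamma$. When $\psi_n=0$, hypothesis \eqref{one} holds automatically. Since $\m_n(M)$ is a topological constant, one might expect that \eqref{one} can always be omitted. This is false, even for $\alpha_j>0$ and $c>0$.

\begin{thm}\label{counter}
\begin{itemize}
\item[(i)] There is $\alpha_0>0$ such that, for all $\alpha\ge\alpha_0$ and $|c|\le1/20$, problem \eqref{SL} on the unit disc with $g=|z|^{2\alpha}|dz|^2$ has solutions with $\max u_n\to+\infty$ and with bounded boundary length $\int_{\partial M}e^{u_n}d\sigma_g$. If $\alpha\notin\mathbb Z$, their total mass $2\pi(1+\alpha)$ is not in $\Gamma$.
\item[(ii)] For every $c\in\R$, every flat cylinder with the periodic spin structure carries solutions with $u_n\to+\infty$ uniformly and $A_n\asymp F_n$.
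\end{itemize}
\end{thm}

The main step towards Theorem \ref{main} is a pair of a priori estimates.

\begin{thm}\label{equiv}
Fix $M,\A,g$ and $c$.
\begin{itemize}
\item[(i)] There is $C$ such that every solution satisfies $A\le C(1+\min\{F,I^2\})$.
\item[(ii)] For every $A_0$ there is $C$ such that every solution with $A\le A_0$ satisfies $I+F\le C$.
\end{itemize}
\end{thm}

The linear growth in $F$ is optimal by Theorem \ref{counter}(ii). For $c\ge0$, part (i) follows at once from \eqref{GB}. For $c<0$, area and boundary length compete in \eqref{GB}; for negative Gaussian curvature such a competition does allow diverging area, see \cite{LMR}. We exclude this by bounding the area of a metric by the $L^1$ norm of its Schwarzian (Proposition \ref{area}).

The other ingredient is local. Let $\alpha>-1$, $P=|z|^\alpha e^v$, and consider
\begin{equation}\label{local}
-\Delta v=2P^2-P|\Psi|^2,\qquad \D\Psi=-P\Psi,
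\end{equation}
either in the unit disc $D$, or in the upper half disc $D^+$ with $\partial_{\mathbf n}v=cP$ and $B\Psi=0$ on the diameter. In this setting $\m=(2P^2-P|\Psi|^2)\,dx\,dy+cP\,ds$, where terms with $ds$ live on the diameter and are absent for $D$.

\begin{thm}\label{BV}
Let $(v_n,\Psi_n)$ solve \eqref{local} with $\int(P_n^2+|\Psi_n|^4)+|c|\int P_nds\le C$. Assume that $v_n$ blows up at $0$ and is locally bounded above elsewhere. Put $m_0=4\pi$ for $D$ and $m_0=2\pi$ for $D^+$. Then, along a subsequence, $v_n\to-\infty$ locally uniformly away from $0$, and $\m_n\rightharpoonup m\delta_0$ with
\[
m\in\{m_0k,\ m_0(k+\alpha):\ k=1,2,\dots\}.
\]
If $v_n$ has bounded oscillation on $\{|z|=r\}$ for some $0<r<1$, then $m=m_0(1+\alpha)$. Without this condition, all the listed values occur in $D$, and in $D^+$ for $c=0$.
\end{thm}

This is the analogue of the theorems of Li--Shafrir \cite{LS} and Tarantello \cite{Ta}. The value $m_0(1+\alpha)$ under the oscillation condition was found in \cite{JZZ2,JZZ3}, for the ranges of parameters described above. Those papers also allow a variable coefficient in the local system. We do not, since \eqref{SL} reduces exactly to \eqref{local}.

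\section{Preliminaries}\label{preli}

A \emph{chart} at $p$ is an oriented conformal coordinate $z=x+iy$ centered at $p$, with image $D$ or $D^+\cup(-1,1)$. We require that it extends to a slightly larger neighborhood containing no $q_j\ne p$. Write $g=e^{2\phi}|dz|^2$, $\alpha=\alpha(p)$ and $\beta=1+\alpha$. By the definition of a conical singularity, $\phi-\alpha\log|z|$ is continuous, and smooth away from $0$. Put
\[
w=u+\phi,\qquad P=e^w,\qquad v=w-\alpha\log|z|,\qquad \Psi=e^{\phi/2}\psi=(a,\bar b)^t.
\]
A solution is \emph{regular} if, in every chart, $v$ and $\Psi$ are continuous, and smooth away from $0$. By conformal covariance, \eqref{SL} becomes \eqref{local}. With the Clifford matrices of \cite[Section 2]{JZZ3}, the Dirac equation and the boundary conditions for $B=B^+$ are
\begin{equation}\label{ab}
a_{\bar z}=\tfrac i2P\bar b,\quad b_{\bar z}=-\tfrac i2P\bar a;\qquad -w_y=cP,\quad b=-\bar a\quad\text{on }y=0.
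\end{equation}
The symmetry $(a,b)\mapsto(b,-a)$ exchanges $B^+$ and $B^-$, so we take $B=B^+$. Under a change of coordinate $z=f(\xi)$, $w$ becomes $w\circ f+\log|f'|$, while $a$ and $b$ are composed with $f$ and multiplied by $(f')^{1/2}$. In particular the \emph{dilation} $(v(rz)+\beta\log r,\ r^{1/2}\Psi(rz))$ preserves \eqref{local} and the energies.

Let $L$ be the real axis in the boundary case and $L=\emptyset$ in the interior case. In the boundary case we reflect as in \cite{JWZZ2}: $v$ and $P$ are extended evenly, and $a(\bar z)=-\overline{b(z)}$, $b(\bar z)=-\overline{a(z)}$. In both cases we then have, as distributions on the full disc,
\begin{equation}\label{double}
-\Delta v=\mu:=(2P^2-P|\Psi|^2)\,dx\,dy+2cP\,ds|_L,\qquad \D\Psi=-P\Psi.
\end{equation}
There is no contribution at $0$ because $v$ and $\Psi$ are bounded. In the boundary case $\mu$ has twice the mass of $\m$. We define the energy measure
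\[
\nu=(P^2+|\Psi|^4)\,dx\,dy+|c|P\,ds|_L,\qquad\text{so that }|\mu|\le2\nu.
\]

\begin{lm}\label{reg}
On an open set not containing $0$, let $P_n$ and $\Psi_n$ be locally bounded, and let $v_n-k_n$ be bounded in $L^1_{loc}$ for some constants $k_n$. Then $v_n-k_n$ is locally bounded in $C^{2,1/2}$ and $\Psi_n$ in $C^{1,1/2}$, up to $L$ from either side.
\end{lm}

\begin{proof}
By \eqref{double}, $v_n-k_n$ and $\Psi_n$ are locally bounded in $C^{1/2}$, and hence so is $P_n$. Schauder estimates for $\bar\partial$ and for the Neumann problem bound $\Psi_n$, $v_n-k_n$ and then $P_n$ in $C^{1,1/2}$. A second application of the Neumann estimate finishes the proof.
\end{proof}

In global statements we fix a smooth conformal metric $g_0$, write $g=e^{2\phi}g_0$, and define $P$, $\Psi$ and all norms with respect to $g_0$. Since $\alpha_j>-1$, the interior and boundary densities of $\m$ are in $L^p$ for some $p>1$. The difference of two solutions $u,u_*$ therefore lies in $H^1(M)$, and
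\begin{equation}\label{weak}
\int_M\nabla(u-u_*)\cdot\nabla\zeta=\int_M\zeta\,d(\m-\m_*)\qquad\text{for all }\zeta\in H^1(M).
\end{equation}

The next lemma rests on the absence of zero modes, which is well known for planar domains, see \cite{BFSV}.

\begin{lm}\label{dirac}
If $\Phi\in W^{1,4/3}$ and $B\Phi=0$ on $\partial M$, then
\[
\|\Phi\|_4\le C\|\Phi\|_{W^{1,4/3}}\le C\|\D\Phi\|_{4/3}.
\]
\end{lm}

\begin{proof}
The first inequality is Sobolev's. Reflection and interior estimates give the second with an extra term $C\|\Phi\|_{4/3}$, which can be dropped by compactness if the kernel is trivial. If $\D\Phi=0$, then $ab\,dz$ is a holomorphic $1$-form on $M$. In every boundary chart it restricts to $-|a|^2dx$ on $\partial M$. By Stokes' theorem $a$ and $b$ vanish on $\partial M$, and hence everywhere.
\end{proof}

In any holomorphic coordinate we set
\[
S=w_{zz}-w_z^2,\qquad W=ab_z-ba_z,\qquad T=S+\tfrac i2W.
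\]
Up to conventions, $T$ is the energy-momentum tensor of \cite{JWZ,JWZZ2}. Under $z=f(\xi)$, $W$ transforms as a quadratic differential. The same holds for $S$ and $T$ up to the additional term $\frac12\{f,\xi\}$, where $\{f,\xi\}$ is the Schwarzian derivative.

\begin{lm}\label{T}
The function $z^2T$ extends holomorphically to the full disc, with value $(1-\beta^2)/4$ at $0$.
\end{lm}

\begin{proof}
Put $\rho=|a|^2+|b|^2$. From $4w_{z\bar z}=P\rho-2P^2$ we get $S_{\bar z}=\frac14(P\rho_z-P_z\rho)$. From \eqref{ab} we get $\rho_z=\bar aa_z+\bar bb_z$ and then $W_{\bar z}=\frac i2(P\rho_z-P_z\rho)$. So $T_{\bar z}=0$. On $L\setminus\{0\}$ we have $2\operatorname{Im}S=w_xw_y-w_{xy}=0$, and $W=\bar aa_x-a\bar a_x+\frac i2P\rho$ is purely imaginary. Thus $T$ is real there and extends by Schwarz reflection.

As $r\to0$, Lemma \ref{reg} shows that $v(rz)\to v(0)$ in $C^2$ and $r^{1/2}\Psi(rz)\to0$ in $C^1$ on annuli. The value at $0$ now follows from the formula
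\begin{equation}\label{model}
z^2S=(1-\sigma^2)/4\qquad\text{for }w=(\sigma-1)\log|z|,
\end{equation}
with $\sigma=\beta$.
\end{proof}

\section{The local problem}\label{loc}

We first prove small energy regularity by the method of Brezis and Merle \cite{BM}.

\begin{lm}\label{small}
There are $\eps_0,\delta>0$, depending only on $\alpha$ and $c$, with the following property. Suppose that \eqref{double} holds in a disc $D'$ and $\nu(D')\le\eps_0$. Write $v=N+h$, where $N$ is the logarithmic potential of $\mu|_{D'}$ and $h$ is harmonic. Then on each compact subset of $D'$, and for discs $D_r(z)$ in it,
\[
h\le C,\qquad \|N\|_{C^\delta}+\|\Psi\|_{C^\delta}\le C,\qquad \nu(D_r(z))\le Cr^\delta,
\]
with $C$ independent of the solution.
\end{lm}

\begin{proof}
Fix $p>2$ with $p\alpha>-2$. Jensen's inequality gives
\[
e^{k|N(z)|}\le\int_{D'}\exp\Big(\frac{k|\mu|(D')}{2\pi}\big|\log|z-\xi|\big|\Big)\frac{d|\mu|(\xi)}{|\mu|(D')}.
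\]
Hence $e^{k|N|}$ is bounded in $L^1(D')$ and in $L^1(L\cap D')$ if $k\eps_0<\pi$. As $h^+\le P+|\alpha\log|z||+|N|$, the mean value property bounds $h$ locally from above. We take $k$ large. Then H\"older's inequality bounds $P\le C|z|^\alpha e^N$ locally in $L^p(D')$ and in $L^{p/2}(L\cap D')$. Starting from $\Psi\in L^4$, each use of the Dirac equation lowers the reciprocal of the integrability exponent by $\frac12-\frac1p$. After finitely many steps $\Psi$ is locally bounded in $W^{1,p}$. This gives the estimate for $\nu$, which in turn gives the H\"older bound for $N$.
\end{proof}

We choose $\eps_0$ valid for both orders $\alpha$ and $0$. Near a point $p\ne0$ we regard $(w,\Psi)$ as a solution of order $0$. Accordingly we put $\beta_0=\beta$ and $\beta_p=1$ for $p\ne0$.

Consider solutions of bounded energy on a disc $\Omega$ centered at $0$, or on discs exhausting $\Omega=\C$. Along a subsequence, $\nu_n\rightharpoonup\nu_\infty$ and $\mu_n\rightharpoonup\mu_\infty$. The set $Z=\{p:\nu_\infty(\{p\})\ge\eps_0\}$ is finite, and by Lemma \ref{small} $\nu_\infty$ has no other atoms. Moreover $Z$ is the blow-up set. Indeed, $v_n$ is locally bounded above off $Z$. Conversely, if a subsequence is bounded above near $p$, the end of the last proof shows that $p\notin Z$.

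By Lemma \ref{small} and Harnack's inequality, after passing to a further subsequence, $\Psi_n\to\Psi$ locally uniformly in $\Omega\setminus Z$, and one of the following holds.
\begin{itemize}
\item[(a)] $v_n$ converges locally uniformly in $\Omega\setminus Z$, and the limit is a solution there with finite energy.
\item[(b)] $v_n\to-\infty$ locally uniformly in $\Omega\setminus Z$.
\end{itemize}
In case (b), $\mu_\infty$ is supported in $Z$. The components $a,b$ of $\Psi$ are holomorphic off $Z$ and lie in $L^4$, so they are holomorphic in $\Omega$. If $\Omega=\C$ they vanish, and then $\nu_\infty$ too is supported in $Z$.

We call the sequence \emph{tame} if $v_n-k_n$ is bounded in $L^1_{loc}(\Omega)$ for some constants $k_n$. On any smaller disc, $v_n$ is the sum of a harmonic function and a potential which is bounded in $L^1$ and locally bounded off $Z$. By the maximum principle, a sequence with bounded oscillation on a circle avoiding $Z$ is tame inside that circle. In particular, case (a) is always tame.

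\section{Bubble energy and neck domains}

The next proposition plays the role of the Pohozaev constant of \cite{JZZ2,JZZ3}. The use of $T$ at an isolated singularity goes back to \cite{JWZZ1}.

\begin{prop}\label{bubble}
\begin{itemize}
\item[(i)] For a tame sequence, $\mu_\infty(\{p\})\in\{0,4\pi\beta_p\}$ for all $p\in Z$.
\item[(ii)] In case {\rm(a)}, $\mu_\infty$ has no atoms.
\item[(iii)] In case {\rm(a)} with $\Omega=\C$, we have $\mu_\infty(\C)=4\pi\beta$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $v_n-k_n\to v$ in $L^1_{loc}$, where $-\Delta v=\mu_\infty$, and that $k_n=0$ in case (a). Form $T$ from $w=v+\alpha\log|z|$ and $\Psi$, using Schwarz reflection in the boundary case. By Lemma \ref{reg}, $T_n\to T$ locally uniformly off $Z\cup\{0\}$. By Lemma \ref{T} and the maximum principle, $z^2T$ is holomorphic in $\Omega$ and
\begin{equation}\label{res}
\lim_{z\to p}(z-p)^2T=(1-\beta_p^2)/4\qquad\text{for all }p\in\Omega.
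\end{equation}

Let $p\in Z$ and $\sigma=\beta_p-\mu_\infty(\{p\})/2\pi$. The dilates of $\mu_\infty$ about $p$ have bounded variation and converge vaguely to $\mu_\infty(\{p\})\delta_0$. The potential representation of $v$ therefore gives, modulo additive constants,
\[
w(p+rz)\to(\sigma-1)\log|z|\quad\text{in }L^1_{loc}(\C)\text{ as }r\to0.
\]
On annuli this convergence holds in $C^2$, and $r^{1/2}\Psi(p+rz)\to0$ in $C^1$. In case (b) this is clear, since $w$ is harmonic and $a,b$ are holomorphic. In case (a) it follows from Lemmas \ref{small} and \ref{reg}, because the energy of the dilates on a fixed annulus tends to zero. Comparing \eqref{model} with \eqref{res} gives $\sigma=\pm\beta_p$, which is (i).

In case (a), let $\omega(t)$ be the mean of $\log(|z-p|P)$ over $|z-p|=e^t$. By Jensen's inequality, $2\pi\int e^{2\omega}dt\le\int P^2<\infty$. Since $\omega'\to\sigma$ as $t\to-\infty$, $\sigma$ cannot be negative. This proves (ii).

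For (iii), put $N(z)=\frac1{2\pi}\int\log\frac{1+|\xi|}{|z-\xi|}d\mu_\infty(\xi)$. The means over $D_R$ of $|N|$ and of $v^+\le P+|\alpha\log|z||$ are $O(\log R)$. So the entire harmonic function $v-N$ is constant. We can thus repeat the argument with $p=0$, $r\to\infty$ and $\sigma=\beta-\mu_\infty(\C)/2\pi$, and find that $z^2T\to(1-\sigma^2)/4$ at infinity. By Liouville's theorem $\sigma=\pm\beta$, and the integrability of $e^{2\omega}$ at $+\infty$ forces $\sigma=-\beta$.
\end{proof}

Write $\mathsf A_r=D_{2r}\setminus D_{r/2}$. The next lemma does not require tameness.

\begin{lm}\label{neck}
For solutions of bounded energy on $D_{2R_n}$, suppose that
\[
\sup_{r_n\le r\le R_n}\nu_n(\mathsf A_r)\to0.
\]
Then $\mu_n(D_{R_n}\setminus D_{r_n})\to0$.
\end{lm}

\begin{proof}
Let $\omega_n(t)$ be the mean of $\log(|z|P_n)$ over $|z|=e^t$. Then $\omega_n'=\beta-\mu_n(D_{e^t})/2\pi$ is bounded, and we must show that its oscillation on $J_n=[\log r_n,\log R_n]$ tends to zero. Jensen's inequality and the bound for $\omega_n'$ give $\sup_{J_n}\omega_n\to-\infty$.

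For $t\in J_n$, dilate $\mathsf A_{e^t}$ to $\mathsf A_1$. By Lemma \ref{small}, on a fixed neighborhood of the unit circle the spinor is bounded, and $\log(|z|P_n)$ differs by a bounded amount from a negative harmonic function. Harnack's inequality gives a fixed $\theta>0$ with
\[
|z||\Psi_n|^2\le C,\qquad |z|P_n\le Ce^{\theta\omega_n(t)}\qquad\text{on }|z|=e^t.
\]
Hence $|\omega_n''|\le Ce^{\theta\omega_n}$. Multiply by $\omega_n'$ and integrate. On any subinterval of $J_n$ where $\omega_n'\ne0$, the oscillation of $(\omega_n')^2$ is at most $C\sup_{J_n}e^{\theta\omega_n}=o(1)$. If $\omega_n'$ has a zero in $J_n$, it is therefore $o(1)$ throughout. Otherwise it has constant sign, and its oscillation is again $o(1)$.
\end{proof}

\section{Blow-up value}

\begin{proof}[Proof of Theorem \ref{BV}]
We use the setting of Section \ref{loc}, with $Z=\{0\}$. It suffices, for the first two assertions, to show that
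\begin{equation}\label{claim}
\mu_\infty(\{0\})\in\{4\pi k,\ 4\pi(k+\alpha):k\ge1\}.
\end{equation}
Indeed this mass is then nonzero, so Proposition \ref{bubble}(ii) excludes case (a). Under the oscillation condition, Proposition \ref{bubble}(i) shows that it equals $4\pi\beta$.

We distinguish three types of blow-up point:
\[
(1)\ \alpha=0,\ L=\emptyset;\qquad(2)\ \alpha=0,\ L=\R;\qquad(3)\ \alpha\ne0.
\]
We prove \eqref{claim} by induction on the type and, within each type, on $\lfloor2\mathcal E/\eps_0\rfloor$, where $\mathcal E=\nu_\infty(\{0\})$. There are no blow-up points with $\mathcal E<\eps_0$.

\medskip\noindent{\bf Step 1. Choice of center.}
Call a point admissible if it lies in $\overline D_{1/2}$, $L\cap\overline D_{1/2}$ or $\{0\}$, according to the type. Let $D_{\rho_n}(z_n)$ be a smallest disc with admissible center and energy $\eps_0/2$. Then $\rho_n\to0$ and $z_n\to0$. We translate $z_n$ to the origin, which changes neither the equations nor the limit measures.

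\medskip\noindent{\bf Step 2. Choice of scale.}
Call $r_n\to0$ \emph{essential} if $\liminf\nu_n(\mathsf A_{r_n})>0$. Lemma \ref{small}, applied after dilation by $\rho_n$, gives $\lambda>0$ with $\nu_n(D_{\lambda\rho_n})\le\eps_0/4$. So a subsequence has an essential scale.

Dilate by an essential scale, and let $\tilde\nu,\tilde\mu,\tilde Z$ be the limits on $\C$. Then $\tilde\nu(\C\setminus\{0\})>0$. In case (b) it follows that $\tilde Z\setminus\{0\}\ne\emptyset$, so $\tilde\nu(\C\setminus\{0\})\ge\eps_0$. In case (a), $\tilde\nu(\C\setminus\{0\})\ge2\pi\beta$ by Proposition \ref{bubble}. Scales whose ratio tends to infinity account for disjoint parts of the energy. After finitely many passages to a subsequence and a larger scale, we thus reach an essential scale $r_n$ such that no subsequence has an essential scale $r_n'$ with $r_n'/r_n\to\infty$.

Choose $R_n\to0$ and $\Lambda_n\to\infty$ so slowly that $\Lambda_nr_n\le R_n$, $\mu_n(D_{R_n})\to\mu_\infty(\{0\})$ and $\mu_n(D_{\Lambda_nr_n})\to\tilde\mu(\C)$. By the choice of $r_n$, Lemma \ref{neck} applies between these radii. Hence $\mu_\infty(\{0\})=\tilde\mu(\C)$.

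\medskip\noindent{\bf Step 3. The induction.}
If the dilated sequence is in case (a), then $\tilde\mu(\C)=4\pi\beta$. In case (b), $\tilde\mu(\C)=\sum_{p\in\tilde Z}\tilde\mu(\{p\})$, and we check that the induction hypothesis applies at each $p\in\tilde Z$. Since $\tilde\nu(\C)\le\mathcal E$, we have $\tilde\nu(\{0\})\le\mathcal E-\eps_0$. A point $p\ne0$ is of lower type unless $z_n+r_np$ is admissible for large $n$. In that case the minimality of $\rho_n$ gives $\rho_n/r_n\to0$. Then $\tilde\nu(\{0\})\ge\eps_0/2$, and so $\tilde\nu(\{p\})\le\mathcal E-\eps_0/2$.

Thus each $p\in\tilde Z\setminus\{0\}$ contributes a positive multiple of $4\pi$, and the origin contributes either nothing or one of the values in \eqref{claim}. This proves \eqref{claim}.

\medskip\noindent{\bf Step 4. All values occur.}
We take $\Psi=0$ and follow the idea of Chen's examples \cite{Ch}. Choose a sign, and put $\varrho_0=\pm\beta$ and $\varrho_j=\pm(-1)^j$ for $1\le j\le l$. Let $\Pi(z)=\prod_{j=0}^l(z-j)$. The numbers $\varrho_j\Pi'(j)$ have a common sign $\varsigma$. Choose a real polynomial $h$ with $e^{h(j)}=|\varrho_j\Pi'(j)|$. Then $f=\varsigma e^h/\Pi$ has no zeros and has residue $\varrho_j$ at $j$. The function $G=\operatorname{Re}\int f\,dz$ is single valued and even in $y$. Put
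\[
P_\lambda=\frac{|f|}{\sqrt2\cosh(G+\lambda)}.
\]
In the coordinate $\int f\,dz$ one sees that $-\Delta\log P_\lambda=2P_\lambda^2$. Also $|z|^{-\alpha}P_\lambda$ is positive, continuous, smooth away from $0$, and even in $y$. As $\lambda\to+\infty$, it tends to zero locally uniformly away from the points $j$ with $\varrho_j>0$, and at each of these $2P_\lambda^2$ concentrates with mass $4\pi\varrho_j$. If $\lambda_n\to\infty$ fast enough, $nP_{\lambda_n}(nz)$ has bounded area in $D$ and blows up only at $0$, with mass $4\pi\sum_j\varrho_j^+$. These sums exhaust \eqref{claim}. Restriction to $D^+$ gives the boundary examples with $c=0$.
\end{proof}

\section{An area inequality}

\begin{prop}\label{area}
Let $\Omega\subset\C$ be bounded, open and convex. Let $w$ be smooth in $\Omega$, with $-\Delta w\ge e^{2w}-H$ for a continuous $H\ge0$. Then
\[
\int_\Omega e^{2w}\le C\Big(1+\int_\Omega(|S|+H)\Big),\qquad S=w_{zz}-w_z^2,
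\]
where $C$ depends only on the ratio of the inradius to the diameter of $\Omega$.
\end{prop}

We work with $Y=e^{-w}$, which satisfies $Y_{zz}=-SY$. The proof of the next lemma uses a Korn type inequality in the spirit of Reshetnyak \cite{Re}.

\begin{lm}\label{korn}
For each $\kappa>0$ there are $\eps\in(0,1)$ and $C$ as follows. Let $U\subset D$ be open and convex, contain a disc of radius $\kappa$, and satisfy $0\in\overline U$ and $\sup_U|z|=1$. Let $w\in C^\infty(\overline U)$ satisfy $-\Delta w\ge e^{2w}-H$ with $H\geq0$ and $\int_U(|S|+H)\le\eps$. Put $m=\sup_UY$. Then
\begin{itemize}
\item[(i)] $m\ge1/C$;
\item[(ii)] if $Y(0)\le\eps m$, then $\big|Y/m-|z|^2\big|\le1/32$ on $U$.
\end{itemize}
\end{lm}

\begin{proof}
(i) The function $f=w+\log m$ is nonnegative, and $-\Delta f\ge m^{-2}(1+f)-H$. Let $0\le\varphi\le1$ be the first Dirichlet eigenfunction of the inscribed disc, with maximum $1$ and eigenvalue $\lambda_1$. Green's formula gives $\int(-\Delta f)\varphi\le\lambda_1\int f\varphi$. So either $m^{-2}\le\lambda_1$ or $m^{-2}\int\varphi\le1$.

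(ii) We first show that there is a real polynomial $Q=a_2|z|^2+\operatorname{Re}(a_1z)+a_0$ with
\begin{equation}\label{K}
\sup_U|Y-Q|\le C(\kappa)\int_U|Y_{zz}|.
\end{equation}
Let $\eta$ be a standard bump function of integral one in the inscribed disc. Let $Q_0$ be the average, with weight $\eta$, of the second order Taylor polynomials of $Y$. Averaging Taylor's formula gives Sobolev's representation
\begin{gather*}
Y(z)-Q_0(z)=\sum_{|\gamma|=3}\int_Uk_\gamma(z,\xi)\,\partial^\gamma Y(\xi)\,d^2\xi,\\
k_\gamma(z,\xi)=\frac3{\gamma!}\frac{(z-\xi)^\gamma}{|z-\xi|^2}\int_{|z-\xi|}^\infty\eta\Big(z+t\frac{\xi-z}{|\xi-z|}\Big)t\,dt,
\end{gather*}
in real multi-index notation. For $z\in U$, the function $k_\gamma(z,\cdot)$ has compact support in $U$ and Lipschitz constant at most $C(\kappa)$. Every third derivative of $Y$ is a linear combination of first derivatives of $Y_{zz}$ and $Y_{\bar z\bar z}=\overline{Y_{zz}}$. One integration by parts therefore gives \eqref{K} for $Q_0$. The coefficient of $z^2$ in $Q_0$ is $\frac12\int\eta Y_{zz}$, so the terms in $z^2$ and $\bar z^2$ may be removed. This proves \eqref{K}.

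Suppose that (ii) fails for a sequence with $\eps_k\to0$. Along a subsequence, $\overline U_k$ converges to a convex body $\overline U$. By \eqref{K}, $\sup_{U_k}|Y_k/m_k-Q_k|\to0$ for polynomials $Q_k$ of the above form. They are bounded on discs of radius $\kappa$, so we may assume $Q_k\to Q$. Then $Q(0)=0$ and $\sup_UQ=1$. Since $\Delta\log Y_k\ge-H_k$, the function $\log Q$ is subharmonic on the nonempty open set $U\cap\{Q>0\}$. But $a_0=0$ gives $Q^2\Delta\log Q=-|a_1|^2$. Hence $a_1=0$, and $\sup_U|z|=1$ gives $Q=|z|^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{area}]
By shrinking $\Omega$ homothetically we may assume $w\in C^\infty(\overline\Omega)$. Let $\Omega$ have diameter $d$ and inradius $2\kappa d$, and take $\eps$ from Lemma \ref{korn}. Let $U=\Omega\cap D_r(z)$ with $z\in\Omega$ and $r\le d$. We claim that
\begin{equation}\label{piece}
\int_U(|S|+H)\le\eps\quad\Longrightarrow\quad\int_Ue^{2w}\le C.
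\end{equation}
Let $z_*$ be a minimum point of $Y$ in $\overline U$. Put
\[
r_k=4^{-k}\sup_{\xi\in U}|\xi-z_*|,\qquad U_k=U\cap D_{r_k}(z_*),\qquad m_k=\sup_{U_k}Y.
\]
By convexity $U_k$ contains a disc of radius $\kappa r_k$, so Lemma \ref{korn} applies to $w(z_*+r_k\,\cdot)+\log r_k$. Part (i) gives $r_k/m_k\le C$. Let $l$ be the first index with $Y(z_*)>\eps m_l$; it exists by continuity. For $k<l$, part (ii) gives $m_{k+1}\le m_k/8$, and $Y\ge m_k/32$ on $U_k\setminus U_{k+1}$. In particular $r_k/m_k$ at least doubles at each of these steps. As $Y\ge\eps m_l$ on $U_l$, we obtain
\[
\int_UY^{-2}\le C\sum_{k\le l}(r_k/m_k)^2\le C(r_l/m_l)^2\le C,
\]
which is \eqref{piece}.

We conclude with the covering argument familiar from Rozenblum's eigenvalue bound. If $\int_\Omega(|S|+H)\le\eps$, take $r=d$. Otherwise choose for each $z\in\Omega$ a radius for which the integral over $\Omega\cap D_r(z)$ equals $\eps$. Besicovitch's theorem gives a subcover of bounded multiplicity. It has at most $C\eps^{-1}\int_\Omega(|S|+H)$ members, and we sum \eqref{piece} over them.
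\end{proof}

\section{Energy bounds and quantization for the global problem}

\begin{proof}[Proof of Theorem \ref{equiv}{\rm(i)}]
Fix one solution $(u_*,\psi_*)$ once and for all; constants may depend on it. Let $(u,\psi)$ be any solution with $A\ge3$, and put
\[
X=A^{1/2}\big(1+\min\{F^{1/2},I\}\big).
\]
It suffices to prove $A\le CX$. By Lemma \ref{dirac} and H\"older's inequality,
\[
\|\Psi\|_{W^{1,4/3}}\le C\|P\Psi\|_{4/3}\le C\min\{A^{1/2}F^{1/4},A^{1/4}I^{1/2}\}.
\]
Together with $I\le(AF)^{1/2}$, this gives
\begin{equation}\label{X}
I+\|\Psi\|_4^2+\int_M|W|\le I+C\|\Psi\|_4\|\Psi\|_{W^{1,4/3}}\le CX.
\end{equation}

By Lemma \ref{T}, $\tau=(T-T_*)dz^2$ extends to a meromorphic quadratic differential on the double of $M$, with at most simple poles at the $q_j$ and their mirror images. Such differentials are integrable and form a finite dimensional space. Fix a nonzero cutoff function $\eta\ge0$ in an interior chart without singular points, and give this space the norm $\|\tau\|^2=\int\eta|\tau|^2$. By equivalence of norms there is $0<\delta<|M|$ such that, for every $\tau$ in the space, a set of area at most $\delta$ carries at most half of $\int\eta|\tau|^2$.

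\medskip\noindent{\bf Step 1. A truncated gradient estimate.}
Let $U=u-u_*$. Choose $s$ with $|\{U>s-1\}|\le\delta\le|\{U\ge s-1\}|$, and put $\zeta=(s-U)^+$. Since $P=P_*e^U$ and $P_*>0$ almost everywhere, we have $e^s\le CA^{1/2}$. Hence
\begin{equation}\label{Pz}
P\zeta\le CA^{1/2}P_*\,\zeta e^{-\zeta}.
\end{equation}
As $\zeta\le1$ on a set of area at least $\delta$, Poincar\'e's inequality gives $\|\zeta\|_{H^1}\le C(1+\|\nabla\zeta\|_2)$. By \eqref{weak},
\[
\int_M|\nabla\zeta|^2\le C\|\zeta\|_{H^1}+|c|\int_{\partial M}P\zeta+\int_MP|\Psi|^2\zeta.
\]
By \eqref{Pz}, the boundary term is at most $CA^{1/2}$ and the last term is at most $C(AF)^{1/2}$. The last term is also at most $I\log A+C\|\Psi\|_4^2$, because $P\zeta\le CP_*$ where $\zeta>\log A$. In view of \eqref{X}, we obtain $\|\nabla\zeta\|_2^2\le CX$.

\medskip\noindent{\bf Step 2. The bound for $\tau$.}
The function $\zeta_1=\min\{\zeta,1\}$ equals $1$ outside a set of area at most $\delta$. Thus
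\[
\tfrac12\|\tau\|^2\le\int\eta\zeta_1|\tau|^2=\int\eta\zeta_1\bar\tau\,\big(w_{zz}-w_z^2+\tfrac i2W-T_*\big).
\]
Integrate the term $w_{zz}$ by parts. We have $|\nabla\zeta_1|\le|\nabla\zeta|$, and $\nabla w=\nabla w_*-\nabla\zeta$ where $\zeta>0$. The $C^1$ norm of $\tau$ on the support of $\eta$ is at most $C\|\tau\|$. The right-hand side is therefore at most $C\|\tau\|(1+\|\nabla\zeta\|_2^2+\int|W|)$. It follows that
\[
\int_M|\tau|\le C\|\tau\|\le CX.
\]

\medskip\noindent{\bf Step 3. The area.}
Cover $M$ by finitely many charts. Cut each into finitely many sectors, so narrow that $\xi=z^\beta$ maps them conformally onto convex sectors. Since $\frac12\{z^\beta,z\}=(1-\beta^2)/4z^2$, Lemma \ref{T} shows that $T_*$, computed in the coordinate $\xi$, is integrable on each sector. Apply Proposition \ref{area} in this coordinate, with $H=P|\Psi|^2$ and $S=T_*+\tau-\frac i2W$. The integrals of $e^{2w}$, $H$, $|\tau|$ and $|W|$ do not depend on the coordinate, so
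\[
A\le C\Big(1+\int_M|\tau|+\int_M|W|+I\Big)\le CX.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}{\rm(ii)}]
As $I\le(AF)^{1/2}$, it suffices to bound $F$. Suppose that $A_n\le A_0$ and $\lambda_n=\|\Psi_n\|_4\to\infty$. Then $\Phi_n=\Psi_n/\lambda_n$ satisfies $\D\Phi_n=-P_n\Phi_n$ and $\|\Phi_n\|_4=1$, and it is bounded in $W^{1,4/3}$. We claim that in every reflected chart
\begin{equation}\label{morrey}
\sup_{D_r(z)\subset D}r^{-1/2}\int_{D_r(z)}P_n|\Phi_n|\to0.
\end{equation}

Take any sequence of discs and rescale them to $D$. This preserves the quantity in \eqref{morrey}, and $P_n$ and $\Phi_n$ stay bounded in $L^2$ and $L^4$ respectively. Along a subsequence, the images of $L\cup\{0\}$ converge to a closed null set, possibly empty. Since $P_n|\Phi_n|$ is bounded in $L^{4/3}$, it is enough to show that it tends to zero in $L^1_{loc}(D')$ for each disc $D'\subset D$ whose closure avoids this set.

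Let $N_n$ be the logarithmic potential of $2P_n^2$ on $D'$, which is bounded in $L^1$. Then
\[
\Delta(w_n-N_n)=\lambda_n^2P_n|\Phi_n|^2\ge0,
\]
and $(w_n-N_n)^+\le P_n+|N_n|$ is bounded in $L^1$. These subharmonic functions are thus locally bounded above. By \cite[Theorem 4.1.9]{Ho}, every subsequence has a further subsequence that either tends to $-\infty$ locally uniformly or converges in $L^1_{loc}$. In the first case $P_n\to0$ in measure, hence in $L^{4/3}$. In the second case $\lambda_n^2P_n|\Phi_n|^2$ is bounded in $L^1_{loc}$, and we use $(\int P_n|\Phi_n|)^2\le\int P_n\int P_n|\Phi_n|^2$. In both cases $P_n|\Phi_n|\to0$ in $L^1_{loc}(D')$, which proves \eqref{morrey}.

In particular $\D\Phi_n\to0$ in $L^1(M)$. By Lemma \ref{dirac} every weak limit of $\Phi_n$ vanishes, so $\|\Phi_n\|_{4/3}\to0$. Let $\eta$ be a cutoff function in a reflected chart, and put $f_n=|\eta P_n\Phi_n|$. By \eqref{morrey}, $\eps_n=\sup r^{-1/2}\int_{D_r(z)}f_n\to0$, where the supremum is now over all discs in $\C$. We use the argument of Hedberg and Adams \cite{Ad}. Splitting the integral into dyadic annuli inside and outside a radius $r$ gives
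\[
\int\frac{f_n(\xi)}{|z-\xi|}d^2\xi\le C\inf_{r>0}\big(r\mathcal Mf_n(z)+r^{-1/2}\eps_n\big)\le C\eps_n^{2/3}(\mathcal Mf_n(z))^{1/3},
\]
where $\mathcal M$ is the maximal operator. Apply Cauchy's formula to $\eta\Phi_n$. The maximal theorem in $L^{4/3}$ and the Hardy--Littlewood--Sobolev inequality yield
\[
\|\eta\Phi_n\|_4\le C\eps_n^{2/3}\|f_n\|_{4/3}^{1/3}+C\|\Phi_n\|_{4/3}\to0.
\]
Summing over a partition of unity contradicts $\|\Phi_n\|_4=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{equiv} bounds $A_n$, $I_n$ and $F_n$, and \eqref{GB} then bounds $c\int_{\partial M}e^{u_n}d\sigma_g$. So Section \ref{loc} applies in every chart. Since $M$ is connected, along a subsequence the same case, (a) or (b), holds in all charts. The measures $\m_n$ have bounded variation. By \eqref{weak} and duality, $u_n-u_1$ minus its mean is bounded in $L^1(M)$. Lemma \ref{reg} then bounds the oscillation of $v_n$ on a small circle around each blow-up point. If $\Sigma_1\ne\emptyset$, Theorem \ref{BV} gives alternative (ii).

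If $\Sigma_1=\emptyset$, case (a) is alternative (i), and we must exclude that $u_n\to-\infty$ uniformly. In that case $A_n\to0$, and $\|\Psi_n\|_4\le CA_n^{1/2}\|\Psi_n\|_4$ forces $\Psi_n=0$ for large $n$. The constant $\m_n(M)$ tends to zero, so $2A_n+c\int_{\partial M}P_n=0$. The densities in \eqref{weak} are bounded in some $L^p$ with $p>1$, so $u_n=k_n+O(1)$ with $k_n\to-\infty$. Then $A_n\asymp e^{2k_n}$ and $\int_{\partial M}P_n\asymp e^{k_n}$, and the last identity is impossible for every $c$.
\end{proof}

\section{Failure of quantization without an energy bound}

We construct rotationally symmetric solutions on the disc by shooting. Use the coordinate $\xi=x+iy$ with $z=e^{i\xi}$, and let $t=t_*-y$, where $t_*$ is to be chosen. In this coordinate take
\[
w=w(t),\qquad a=f_1(t)e^{ix/2},\qquad b=f_2(t)e^{-ix/2},
\]
with real $f_1,f_2$, and write $(f_1+if_2)^2=\rho e^{i\vartheta}$. By \eqref{ab}, the Dirac equation is
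\[
f_1'=\tfrac12f_1-Pf_2,\qquad f_2'=-\tfrac12f_2+Pf_1.
\]
The system becomes
\begin{equation}\label{ode}
w''=P(\rho-2P),\qquad\rho'=\rho\cos\vartheta,\qquad\vartheta'=2P-\sin\vartheta,\qquad P=e^w,
\end{equation}
and the boundary conditions become
\begin{equation}\label{bc}
w'=cP,\qquad\vartheta\equiv3\pi/2\pmod{2\pi}\qquad\text{at }t=t_*.
\end{equation}
We have $(\rho\sin\vartheta)'=2P\rho\cos\vartheta$, and hence a first integral $E$:
\begin{equation}\label{E}
(w')^2=E+2P(\rho-P)-\rho\sin\vartheta.
\end{equation}
By \eqref{E} and $|\rho'|\le\rho$, all orbits exist for all time.

For $\lambda\ge0$ consider the following equations for $w$ and $\tilde f_j=e^{-t/2}f_j$:
\begin{gather*}
w=\beta t+\int_{-\infty}^t(t-t')P(\rho-2P)\,dt',\\
\tilde f_1=\lambda-\int_{-\infty}^tP\tilde f_2\,dt',\qquad \tilde f_2=\int_{-\infty}^te^{t'-t}P\tilde f_1\,dt'.
\end{gather*}
For $t_0$ sufficiently negative, locally uniformly in $\lambda$, they define a contraction on a ball of bounded triples $(w-\beta t,\tilde f_1,\tilde f_2)$ on $(-\infty,t_0]$. We call the resulting orbits \emph{regular}. They depend continuously on $\lambda$, and they have $E=\beta^2$. Since $(w-\beta t,\tilde f_1,\tilde f_2)\to(0,\lambda,0)$ at $-\infty$, they give functions $v,\Psi$ in the chart $z$ that are continuous at $0$. So a regular orbit satisfying \eqref{bc} is a solution of \eqref{SL} on the disc.

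From now on $E=\beta^2$ is large. By \eqref{E}, every crossing of $P=1$ is transversal. Put
\[
\gamma=(\tfrac32-\sqrt2)\pi=0.269\ldots,\qquad\text{so that }2\sqrt2\pi=3\pi-2\gamma.
\]
Let $\mathcal R$ be the set of states satisfying \eqref{E} with
\[
P=1,\quad w'>0,\quad\rho=rE,\quad\vartheta\equiv\vartheta_0\pmod{2\pi},\qquad1\le r\le10,\quad|\vartheta_0|\le\tfrac32\gamma.
\]
On $\mathcal R$ define $\Lambda=r\sin(2\gamma-\vartheta_0)$. A \emph{crossing path} is a continuous path in $\mathcal R$ with $\Lambda\ge2$ at one end and $\Lambda\le3/4$ at the other. All terms $o(1)$ below refer to $E\to\infty$ and are uniform on $\mathcal R$.

\begin{lm}\label{start}
For large $E$ there is a crossing path consisting of states on regular orbits.
\end{lm}

\begin{proof}
On a regular orbit $((w')^2+2P^2)'=2w'P\rho$. Hence $w'\ge\sqrt{E-2}$ until $P$ first reaches $1$, at a time $t_1$ that depends continuously on $\lambda\ge0$. For $\lambda>0$ and $t\le t_1$, \eqref{ode} gives
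\[
|\vartheta(t)|\le2\int_{-\infty}^tP\le2(E-2)^{-1/2}P(t).
\]
In particular $\vartheta(t_1)=o(1)$, and $\rho$ increases up to time $t_1$.

The continuous function $\lambda\mapsto\rho(t_1)$ vanishes at $\lambda=0$, and it is unbounded. Indeed, if $\rho(t_1)\le R$, then $w''\le RP$, and two integrations give $-\beta t_1\le R$. Also $(\log\rho-t)'\ge-|\vartheta|$ gives $\log R\ge t_1+2\log\lambda-2$, which bounds $\lambda$. So there is an interval of $\lambda$ on which $r$ runs within $[1,10]$ from $1$ to $10$. As $\frac12<\sin2\gamma<0.6$, this is a crossing path.
\end{proof}

\begin{lm}\label{exc}
An orbit starting in $\mathcal R$ at $t=0$ returns to $P=1$ at $s=\sqrt2\pi+o(1)$, where $s=\int_0^tP$. During this excursion $\rho/E=r+o(1)$, $\vartheta=\vartheta_0+2s+o(1)$, and
\begin{equation}\label{arc}
\frac PE=\frac r2(1-\cos\sqrt2s)+o(1),\qquad\frac{w'}E=\frac r{\sqrt2}\sin\sqrt2s+o(1).
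\end{equation}
\end{lm}

\begin{proof}
Let $J$ be the maximal interval starting at $0$ on which $P\ge1$, $t\le E^{-1/4}$ and $s\le5$. The formulas for $\rho$ and $\vartheta$ hold on $J$ by \eqref{ode}. We have $P_s=w'$ and $P_{ss}+2P=\rho$, with $P=1$ and $P_s=O(E^{1/2})$ initially. This gives \eqref{arc} on $J$.

By \eqref{E}, $(w')^2\ge E$ wherever $1\le P\le E/4$ in $J$. So $w'$ cannot change sign near $s=\sqrt2\pi$, and by \eqref{arc} the interval $J$ ends at some $s\le\sqrt2\pi+o(1)<5$. Next, the set $J\cap\{P\le E/4\}$ contains no critical point of $P$, so it consists of at most two intervals. Each has length at most $E^{-1/2}\log E$. The rest of $J$ has length at most $20/E$. Thus $|J|<E^{-1/4}$, and $J$ ends with $P=1$. By \eqref{arc}, the final value of $s$ is $o(1)$ or $\sqrt2\pi+o(1)$. The first is impossible, because $P>E/4$ at its maximum.
\end{proof}

\begin{lm}\label{iterate}
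There is $E_0$ such that the following holds for $E\ge E_0$. Every crossing path has a subpath whose orbits, after one excursion, return to $\{P=1,\ w'>0\}$ along another crossing path. On the new path, $\vartheta_0$ runs within $[\gamma/2,3\gamma/2]$ from one endpoint to the other.
\end{lm}

\begin{proof}
Restart time at the end of the excursion and subtract $2\pi$ from $\vartheta$. By Lemma \ref{exc}, the initial values are now $P=1$, $w'<0$, and
\[
\vartheta=\pi-2\gamma+\vartheta_0+o(1)\in(2,\pi-\gamma/4),\qquad\rho\sin\vartheta=(\Lambda+o(1))E.
\]
Let $t_+\in(0,\infty]$ be the next time at which $P=1$. By transversality it is a continuous function on $\mathcal R$ with values in $(0,\infty]$. Fix $t_2>1$ such that the solution of $\vartheta'=-\sin\vartheta$ starting at $\pi-\gamma/4$ is below $\gamma/4$ at time $t_2$.

On $J=[0,\min\{t_+,t_2\}]$ we have $P\le1$ and $\rho\asymp E$. Hence $|w'|\le CE^{1/2}$ and $w''\ge EP/C$, so $\int_JP=O(E^{-1/2})$. It follows that $\rho\sin\vartheta=(\Lambda+o(1))E$ throughout $J$. By Gronwall's inequality, $\vartheta$ differs by $o(1)$ from the solution of $\vartheta'=-\sin\vartheta$ with the same initial value.

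We draw two consequences from \eqref{E}. First, $2P\rho\ge\rho\sin\vartheta-E$, and integration over $J$ gives
\begin{equation}\label{up}
(\Lambda-1)\min\{t_+,t_2\}\le o(1).
\end{equation}
Second, if $t_+\le t_2$, then $w'$ vanishes somewhere in $J$, and there $\rho\sin\vartheta\ge E$. So
\begin{equation}\label{down}
t_+\le t_2\quad\Longrightarrow\quad\Lambda\ge1-o(1).
\end{equation}

Thus $t_+=o(1)$ at one end of the given path, and $t_+>t_2$ at the other. Follow the path from the first end until $t_+$ first equals $t_2$. The return angle $\vartheta_1=\vartheta(t_+)$ moves continuously from above $\pi/2$ to below $\gamma/2$. Choose a subpath on which it runs within $[\gamma/2,3\gamma/2]$ from one endpoint to the other. There $t_+\ge2-3\gamma/2>1$, because $\vartheta'\ge-1$. So $\Lambda=1+o(1)$ by \eqref{up} and \eqref{down}, and the return state has
\[
\rho/E=1/\sin\vartheta_1+o(1)\in(2,8).
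\]
It lies in $\mathcal R$, and its value of $\Lambda$ is $\sin(2\gamma-\vartheta_1)/\sin\vartheta_1+o(1)$. At the two ends this is, up to $o(1)$, equal to $1+2\cos\gamma>2.9$ and to its reciprocal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
(i) Fix $\alpha$ with $E=(1+\alpha)^2$ sufficiently large. The constant $E_0$ does not depend on the path, so Lemma \ref{iterate} can be applied $n\ge1$ times to the path of Lemma \ref{start}. This gives a path in $\mathcal R$ of states on regular orbits that have already made $n$ excursions. Along it, $\vartheta_0$ runs through $[\gamma/2,3\gamma/2]$.

During the next excursion $\vartheta'\ge1$. So $\vartheta$ equals $3\pi/2$ at a unique time $t_*$, which varies continuously along the path. By Lemma \ref{exc}, at this time $s=\pi/\sqrt2+(\gamma-\vartheta_0)/2+o(1)$, and
\[
\frac{w'}P=\sqrt2\cot\frac s{\sqrt2}+o(1)=\sqrt2\tan\frac{\vartheta_0-\gamma}{2\sqrt2}+o(1).
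\]
At the two ends of the path, the leading term has opposite signs and modulus greater than $\gamma/4>0.06$. For $|c|\le1/20$, some orbit therefore satisfies \eqref{bc} and gives a solution $(u_n,\psi_n)$.

By \eqref{arc}, each complete excursion contributes $2\pi\int P\,ds\ge E$ to the area. Hence $A_n\ge nE$ and $\max u_n\to+\infty$. The boundary length is $2\pi P(t_*)\le22\pi E$. By \eqref{GB} the total mass is $2\pi(1+\alpha)$, whereas every element of $\Gamma$ is a multiple of $2\pi$ or is at least $4\pi(1+\alpha)$.

(ii) On $(\R/2\pi\mathbb Z)\times[0,\ell]$ we look for solutions that depend only on $y$. Use the variable $s$ with $ds=P\,dy$ and $|s|\le s_k=\pi/4+k\pi/2$. For $\lambda>0$ and $|\eps|<1$, the real functions given by
\[
P=\lambda(1+\eps\cos\sqrt2s),\qquad a+ib=\sqrt{2\lambda}\,e^{-i(s+s_k+\pi/4)}
\]
solve the interior equations. They satisfy $b=-a$ at the bottom and $b=a$ at the top. Both conditions are $B\Psi=0$, since the coordinate change $z\mapsto-z$ multiplies $a$ and $b$ by $i$. The Neumann conditions hold if
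\[
\eps\big(\sqrt2\sin\sqrt2s_k+c\cos\sqrt2s_k\big)=-c.
\]
As $\sqrt2$ is irrational, the bracket tends to $\sqrt{2+c^2}$ along a subsequence, so $|\eps|$ stays bounded away from $1$. Finally we choose $\lambda$ so that $\int ds/P=\ell$. Then $P\asymp\lambda\asymp k$ and $A\asymp F\asymp k^2$.
\end{proof}

\end{document}
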